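\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}
\newtheorem{Case}{Case}[subsection]
\allowdisplaybreaks
\title{On convergence of invariant solutions and growth of conservation laws for degenerate coupled multi-KdV equations of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degenerate coupled multi-KdV equations, or multi-field Kaup-Boussinesq equations, are considered for every multiplicity $l\geq 2$. We prove that a power series solution converges if and only if the $n$th conserved density and its $x$-derivative, taken at one point, grow at most like $K^{n}(n!)^{2/(l+2)}$. The same densities give the exact rate of divergence. The criterion is used to classify the dilation invariant series, which depend on $l$ parameters. They converge only on a countable set of parameters, which has exactly $\binom{N+l-1}{l-1}$ points at each level $N\geq 0$, and their sums are algebraic functions given in closed form. For all other parameters they diverge at one explicit rate. For $l=3$ the convergent series correspond one-to-one to the roots of the Yablonskii-Vorob'ev polynomials.
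\end{abstract}
\noindent\textbf{\textit{2020 MSC:}} 35Q53, 37K10, 35C10, 35B06

\section{Introduction}
Gupta and Singh \cite{GS} have applied Lie's method to the three-field member of the family of degenerate coupled KdV equations. For multiplicity $l\geq 2$ this family reads (see refs. \cite{AF,GP2})
\begin{equation}\label{sys}
q_{j,t}=q_{j}u_{x}+\frac12\,u\,q_{j,x}+q_{j+1,x},\qquad j=1,\dots,l,
\end{equation}
where $q_{1}=u$ and $q_{l+1}$ stands for $-\frac14u_{xx}$. The case $l=2$ is the Kaup-Boussinesq system of shallow water theory \cite{Kaup}. For general $l$, the Hamiltonian structures and an infinite sequence of conservation laws were given by Antonowicz and Fordy \cite{AF}, and traveling waves were studied by G\"urses and Pekcan \cite{GP1,GP2}. Finite-gap solutions are constructed in \cite{MP,BKM}, and Quaschner and Steneker \cite{QS} have recently shown that they realize every finite jet of initial data. Fordy \cite{Fordy} has studied the Hamiltonian form of scaling reductions in the hierarchies with one and two fields.

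For $l=3$, writing $(q_1,q_2,q_3)=(u,v,w)$, we have
\begin{equation}\label{sys3}
u_{t}=\frac32uu_{x}+v_{x},\qquad v_{t}=vu_{x}+\frac12uv_{x}+w_{x},\qquad w_{t}=-\frac14u_{xxx}+wu_{x}+\frac12uw_{x}.
\end{equation}
The point symmetries of \eqref{sys3}, an optimal system and several conserved currents were found in \cite{GS}. The dilation invariant solutions were given there as the series
\begin{equation}\label{GSseries}
u=x^{-2/3}\sum_{m\geq0}P_{m}\xi^{m},\qquad v=x^{-4/3}\sum_{m\geq0}Q_{m}\xi^{m},\qquad w=x^{-2}\sum_{m\geq0}R_{m}\xi^{m},\qquad \xi=tx^{-5/3},
\end{equation}
with arbitrary $P_{0},Q_{0},R_{0}$. Convergence was not examined, and it is not automatic. The reduced system is singular at $\xi=0$, and the Cauchy-Kovalevskaya theorem does not apply to \eqref{sys} with data at $t=0$.

For the KdV equation, divergent series solutions were exhibited in \cite{JPS,Lysik}. The closest earlier work is that of Domrin \cite{Dom1,Dom2}. He treated zero curvature equations, such as KdV and the nonlinear Schr\"odinger equation, whose two matrices have degrees $1$ and $m\geq2$ in the spectral parameter. He proved that their local holomorphic Cauchy problem is solvable exactly when the formal scattering data are of Gevrey class $1/m$. The spectral problem for \eqref{sys} has degree $l$ in the spectral parameter, and we know of no such criterion for $l\geq3$.

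In this work we prove a criterion for all $l$, together with an exact formula for the rate of divergence (Theorem \ref{thmA}). We then find all convergent dilation invariant series, count them and sum them (Theorem \ref{thmB}). In particular, \eqref{GSseries} converges only for an explicit countable set of triples $(P_0,Q_0,R_0)$ (Theorem \ref{thmC}).

The conservation laws are our main tool, so they come first, in Section \ref{sec2}, along with the convergence criterion. Section \ref{sec3} treats the invariant solutions, first for general $l$ and then for $l=3$. Section \ref{sec4} concludes. All constants are complex unless stated otherwise, and
\[
\kappa=\frac{l+2}{2},\qquad \beta=\frac{l+2}{l}.
\]

\section{Conservation laws and convergence analysis of equations \eqref{sys}}\label{sec2}
A \emph{formal solution} at $x_{0}$ is a solution of \eqref{sys} in $\mathbb{C}[[x-x_{0},t]]^{l}$. Any initial data in $\mathbb{C}[[x-x_{0}]]^{l}$ determine exactly one formal solution. Its \emph{trace} is the collection of $l+2$ series
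\[
(q_{1},\dots,q_{l},u_{x},u_{xx})\big|_{x=x_{0}}\in\mathbb{C}[[t]]^{l+2}.
\]
Equations \eqref{sys} can be solved successively for $q_{2,x},\dots,q_{l,x},u_{xxx}$. This gives a first order system for the $l+2$ unknowns above, which is of Cauchy-Kovalevskaya type in the direction of $x$. Hence \emph{a formal solution converges if and only if its trace converges}.

\subsection{Construction of conserved densities}
The generating series used here is standard in the theory of energy dependent Schr\"odinger operators \cite{AF,MS}. We derive what is needed in order to fix the normalization. Let $z$ be a formal variable and put
\[
A=1-\sum_{j=1}^{l}q_{j}z^{j},\qquad b=1+\frac{zu}{2}.
\]
Comparison of powers of $z$ shows that \eqref{sys} is equivalent to
\begin{equation}\label{At}
zA_{t}=bA_{x}+2b_{x}A+\frac12z^{l}b_{xxx}.
\end{equation}
Define $r=1+\sum_{n\geq1}r_{n}z^{n}$ by
\begin{equation}\label{rdef}
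r^{-4}=A+z^{l}\,\frac{r_{xx}}{r}.
\end{equation}
This determines the $r_{n}$ recursively as polynomials in the $q_{j}$ and their $x$-derivatives, with $r_{1}=u/4$. If $q_{j}$ has weight $j$ and $\partial_{x}$ has weight $l/2$, then $r_{n}$ has weight $n$. For $g=r^{2}=\sum g_{n}z^{n}$, equation \eqref{rdef} and its $x$-derivative give
\begin{align}
&z^{l}(2gg_{xx}-g_{x}^{2})+4Ag^{2}=4,\label{g2}\\
&z^{l}g_{xxx}+4Ag_{x}+2A_{x}g=0.\label{g3}
\end{align}

\begin{lem}\label{lemcons}
On solutions of \eqref{sys},
\begin{equation}\label{rt}
zr_{t}=br_{x}-\frac12b_{x}r,\qquad zg_{t}=bg_{x}-b_{x}g,\qquad z\,(1/g)_{t}=(b/g)_{x}.
\end{equation}
\end{lem}
\begin{proof}
Let $\nabla=z\partial_{t}-b\partial_{x}$ and $e=\nabla r+\frac12b_{x}r$. Using $\nabla\partial_{x}=\partial_{x}\nabla+b_{x}\partial_{x}$ twice, we get
\[
\nabla r_{xx}=e_{xx}+\frac32b_{x}r_{xx}-\frac12b_{xxx}r.
\]
Apply $\nabla$ to $r^{-3}=Ar+z^{l}r_{xx}$ and use \eqref{At}. The terms without $e$ cancel, leaving
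\[
(3r^{-4}+A)\,e+z^{l}e_{xx}=0.
\]
Since $3r^{-4}+A=4+O(z)$, the series $e$ cannot have a lowest nonzero coefficient. So $e=0$. The other two identities follow from the first.
\end{proof}

Writing $[z^n]$ for the coefficient of $z^n$, we obtain the conservation laws $\partial_{t}C^{t}_{n}+\partial_{x}C^{x}_{n}=0$ with
\begin{equation}\label{dens}
C^{t}_{n}=[z^{n}]\,\frac1g,\qquad C^{x}_{n}=-[z^{n+1}]\,\frac bg,\qquad n\geq1.
\end{equation}

The next lemma removes all $x$-derivatives from the evolution of $r$. We allow powers $z^{n}$ with $n\in\frac12\mathbb{Z}_{\geq0}$. The projections $\Pi_{n}$ and $\Pi_{\leq n}$ keep the terms whose degree in $z$ is equal to $n$ and at most $n$, respectively. Put
\begin{equation}\label{data}
p=z^{l/2}r_{x},\qquad \chi=\frac14z^{\kappa}u_{x},\qquad f=bA+\frac14z^{l+1}u_{xx}.
\end{equation}

\begin{lem}\label{lemclosed}
On solutions of \eqref{sys},
\begin{equation}\label{closed}
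z^{\kappa}r_{t}=bp-\chi r,\qquad z^{\kappa}p_{t}=\chi p+r\,(br^{-4}-f),
\end{equation}
and
\begin{equation}\label{proj}
b=1+2\Pi_{1}r,\qquad \chi=\Pi_{\kappa}p,\qquad f=\Pi_{\leq l+1}(br^{-4}).
\end{equation}
\end{lem}
\begin{proof}
The first equation of \eqref{closed} is the first equation of \eqref{rt} multiplied by $z^{l/2}$. For the second, multiply $zr_{xt}=br_{xx}+\frac12b_{x}r_{x}-\frac12b_{xx}r$ by $z^{l}$ and eliminate $r_{xx}$ by \eqref{rdef}. Formulas \eqref{proj} follow from $r_{1}=u/4$ and from
\begin{equation}\label{rm4}
r^{-4}=A+\frac14z^{l+1}u_{xx}+O(z^{l+2}),
\end{equation}
which is a consequence of \eqref{rdef}.
\end{proof}

\subsection{Convergence criterion for power series solutions}
We shall read \eqref{closed} in two ways: as a recursion in powers of $z$ when the trace is known, and as a recursion in powers of $t$ when the initial densities are known. The idea of testing solvability by the Gevrey growth of a series in the spectral parameter is Domrin's \cite{Dom1}. We use no inverse scattering. Both recursions are controlled by one norm, modeled on the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}, and this is what gives the exact constant.

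\begin{defi}\label{defrad}
Let $\sigma\geq0$. For $\varphi=\sum\varphi_{m}t^{m}$ and $\psi=\sum\psi_{n}z^{n}$, denote by $\tau_{\sigma}(\varphi)$ and $\rho_{\sigma}(\psi)$ the radii of convergence of
\[
\sum\frac{|\varphi_{m}|}{(m!)^{\sigma}}\,t^{m}\qquad\text{and}\qquad\sum\frac{|\psi_{n}|}{\Gamma(1+n/\kappa)^{1+\sigma}}\,z^{n}.
\]
For several series we take the smallest radius. For a formal solution, $\tau_{\sigma}$ denotes the radius of its trace, and $\rho_{\sigma}$ denotes the radius of the pair $1/g,\ (1/g)_{x}$ evaluated at $(x_{0},0)$.
\end{defi}

\begin{defi}
Let $\sigma,L\geq0$ and $\tau,\rho>0$. For $\varphi=\sum\varphi_{m,n}t^{m}z^{n}\in\mathbb{C}[[t,z^{1/2}]]$ put
\[
\|\varphi\|=\sum_{m,n}|\varphi_{m,n}|\,\tau^{m}\rho^{n}\,m!\;\omega\Big(m+\frac n\kappa\Big),\qquad
\omega(s)=\frac{1}{\Gamma(1+s)}\left(\frac{\Gamma(1+L)}{\Gamma(1+L+s)}\right)^{\sigma}.
\]
Let $\mathcal{D}=z^{\kappa}\partial_{t}$. Let $\mathcal{J}$ send $t^{m}z^{n}$ to $t^{m+1}z^{n-\kappa}/(m+1)$ if $n\geq\kappa$, and to $0$ otherwise. Thus $\mathcal{J}\mathcal{D}\varphi=\varphi-\varphi|_{t=0}$.
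\end{defi}

For $L=0$, the norm of a series in $t$ alone or in $z$ alone is the corresponding sum in Definition \ref{defrad}, taken at $t=\tau$ or $z=\rho$.

\begin{lem}\label{lemnorm}
The norm has the following properties.
\begin{enumerate}
\item[(1)] The series of finite norm form a Banach algebra with $\|1\|=1$, and the projections have norm at most $1$.
\item[(2)] $\|\mathcal{D}\|=\rho^{\kappa}/\tau$ and $\|\mathcal{J}\|=\tau/\rho^{\kappa}$.
\item[(3)] Let $\varphi$ have finite norm for $L=0$. If $\sigma>0$ and $\varphi$ has no constant term, then $\|\varphi\|\to0$ as $L\to\infty$. If $\varphi|_{z=0}=0$, then $\|\varphi\|\to0$ as $\rho\to0$.
\item[(4)] If $\|\varphi\|<\infty$ for some $L$, then $\rho_{\sigma}(\varphi|_{t=0})\geq\rho$, and $\tau_{\sigma}([z^{n}]\varphi)\geq\tau$ for every $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s\geq m$ and $s'\geq m'$. Since $\log\Gamma$ is convex, the quotient $\Gamma(1+s+s')/(\Gamma(1+s)\Gamma(1+s'))$ is nondecreasing in $s$ and $s'$, so it is at least $\binom{m+m'}{m}$. For the same reason,
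\[
\Gamma(1+L+s+s')\,\Gamma(1+L)\geq\Gamma(1+L+s)\,\Gamma(1+L+s').
\]
Hence $(m+m')!\,\omega(s+s')\leq m!\,\omega(s)\,m'!\,\omega(s')$, which gives (1). Both $\mathcal{D}$ and $\mathcal{J}$ preserve $m+n/\kappa$, which gives (2). For $s,\sigma>0$ the weight $\omega(s)$ decreases to $0$ as $L\to\infty$, and both parts of (3) follow by dominated convergence. Finally, $\Gamma(1+L+s)/\Gamma(1+s)$ grows at most like a power of $s$, and for fixed $n$ the quotient $\Gamma(1+m+n/\kappa)/m!$ grows at most like a power of $m$. This gives (4).
\end{proof}

\begin{rem}\label{rempower}
In the definition of $\rho_{\sigma}$ we may replace $1/g=r^{-2}$ by any power $r^{a}$, $a\neq0$. This changes neither $\rho_{\sigma}$ for $\sigma>0$ nor the property $\rho_{0}>0$. Indeed, suppose that $r^{a}$ and $(r^{a})_{x}$, evaluated at $(x_0,0)$, have finite norm for $L=0$. We can arrange $\|r^{a}-1\|<1$ by increasing $L$ if $\sigma>0$, or by decreasing $\rho$ if $\sigma=0$. By the binomial series, every power $r^{a'}$ and its derivative $(a'/a)r^{a'-a}(r^{a})_{x}$ then have finite norm, and Lemma \ref{lemnorm}(4) applies.
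\end{rem}

\begin{thm}\label{thmA}
Let $l\geq2$.
\begin{enumerate}
\item[(a)] A formal solution of \eqref{sys} at $x_{0}$ converges if and only if, for some $K$,
\begin{equation}\label{crit}
|C^{t}_{n}(x_{0},0)|+|\partial_{x}C^{t}_{n}(x_{0},0)|\leq K^{n}(n!)^{2/(l+2)}\qquad\text{for all }n\geq1.
\end{equation}
\item[(b)] For every formal solution and every $\sigma>0$ we have $2\tau_{\sigma}=\rho_{\sigma}^{\,\kappa}$ in $[0,\infty]$.
\item[(c)] Any two sequences are the values of $C_{n}^{t}$ and $\partial_{x}C_{n}^{t}$ at $(x_{0},0)$ for exactly one formal solution. Hence the germs of holomorphic solutions at $(x_0,0)$ correspond one-to-one to the pairs of sequences with the growth \eqref{crit}.
\end{enumerate}
\end{thm}
\begin{proof}
Restrict all series to $x=x_{0}$. By Lemma \ref{lemclosed}, the pair $(r,p)$ solves two fixed point problems. The first is
\begin{equation}\label{fixI}
r=\left(\frac{f+(\mathcal{D}p-\chi p)/r}{b}\right)^{-1/4},\qquad p=\frac{\mathcal{D}r+\chi r}{b}.
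\end{equation}
Its data are $b-1$, $\chi$ and $f-1$, which are polynomials in $z^{1/2}$ and the trace. The second is
\begin{equation}\label{fixII}
r=r|_{t=0}+\mathcal{J}(bp-\chi r),\qquad p=p|_{t=0}+\mathcal{J}\big(\chi p+r(br^{-4}-f)\big),
\end{equation}
where $b,\chi,f$ are now expressed through $r,p$ by \eqref{proj}. Its data are $r|_{t=0}-1$ and $p|_{t=0}$. In both problems the data vanish at $z=0$.

Each problem has only one formal solution for which $r-1$ and $p$ have no constant term. In \eqref{fixI} the unknowns enter the right side only in terms with a factor $z^{\kappa}$. In \eqref{fixII} they enter only through $\mathcal{J}$, which raises the power of $t$.

Put $X=r-1$, and give pairs $(X,p)$ without constant term the norm $\|X\|+\frac12\|p\|$. For zero data, the linear parts of the two maps at $(X,p)=(0,0)$ are
\[
(X,p)\mapsto\Big(-\frac14\mathcal{D}p,\ \mathcal{D}X\Big),\qquad
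(X,p)\mapsto\Big(\mathcal{J}(1-\Pi_{\kappa})p,\ -4\mathcal{J}(1-\Pi_{\leq l+1})X\Big).
\]
Their norms are at most $\rho^{\kappa}/(2\tau)$ and $2\tau/\rho^{\kappa}$, respectively. Suppose that the bound for the problem under consideration is at most $\theta<1$. The map is built from products, binomial series, projections and an operator of norm at most $2$. So there is a constant $K_{0}$, independent of $\sigma,L,\tau,\rho$, with the following property for small $\varepsilon$. If the data have norm $\eta\leq\varepsilon$, then the map moves the origin by at most $K_{0}\eta$, and its Lipschitz constant on the ball of radius $\varepsilon$ is at most $\theta+K_{0}\varepsilon$. The contraction principle and formal uniqueness now give:
\begin{quote}
$(*)$ If the norms of the data are below a threshold depending only on $\theta$, then $r$ and $p$ have finite norm and $\|r-1\|<1$.
\end{quote}

\begin{Case}
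Let $\sigma>0$. Take $0<\tau<\tau_{\sigma}$ and $\rho^{\kappa}<2\tau$. The data of \eqref{fixI} have finite norm for $L=0$, so they are arbitrarily small for large $L$. By $(*)$, Lemma \ref{lemnorm}(4) and Remark \ref{rempower}, $\rho_{\sigma}\geq\rho$. Hence $\rho_{\sigma}^{\kappa}\geq2\tau_{\sigma}$.

Conversely, take $0<\rho<\rho_{\sigma}$ and $2\tau<\rho^{\kappa}$. The data of \eqref{fixII} are arbitrarily small for large $L$, so $r^{-4}$ and $p$ have finite norm by $(*)$. By \eqref{data}, \eqref{proj} and \eqref{rm4}, each component of the trace is a constant multiple of a coefficient of $r^{-4}$ or of $p$. Thus $\tau_{\sigma}\geq\tau$, and $2\tau_{\sigma}\geq\rho_{\sigma}^{\kappa}$. This proves (b).
\end{Case}

\begin{Case}
Let $\sigma=0$. If $\tau_{0}>0$, fix $\tau<\tau_{0}$ and take $\rho$ small. Then $(*)$ applies to \eqref{fixI} with $\theta=\frac12$, so $\rho_{0}>0$. If $\rho_{0}>0$, take $\rho$ small and $\tau=\rho^{\kappa}/4$. Then $(*)$ applies to \eqref{fixII} with $\theta=\frac12$, so $\tau_{0}>0$. Now $\tau_{0}>0$ means that the trace converges, and $\rho_{0}>0$ is equivalent to \eqref{crit} by Stirling's formula. This proves (a).
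\end{Case}

For (c), set $t=0$. Prescribing the two sequences amounts to prescribing $r$ and $r_{x}$ at $x_{0}$. Equation \eqref{rdef} is equivalent to the pair
\[
A=\Pi_{\leq l}\,r^{-4},\qquad r_{xx}=r\,z^{-l}(1-\Pi_{\leq l})\,r^{-4}.
\]
The second equation has exactly one solution in $1+z\,\mathbb{C}[[x-x_{0},z]]$ with the prescribed values. The first then defines the initial data $q_{j}(x,0)$.
\end{proof}

\section{Symmetry reductions and invariant solutions}\label{sec3}
For every $l$, the system \eqref{sys} admits the dilation
\[
V=x\frac{\partial}{\partial x}+\beta t\frac{\partial}{\partial t}-\sum_{j=1}^{l}\frac{2j}{l}\,q_{j}\frac{\partial}{\partial q_{j}}.
\]
For $l=3$ this is $\frac53V_{4}$ in the notation of \cite{GS}. We work at $x_{0}=1$ with principal branches of the powers of $x$.
\begin{itemize}
\item Similarity variables.
\[
\xi=tx^{-\beta},\qquad q_{j}=x^{-2j/l}F_{j}(\xi).
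\]
\item Reduced system. With $E_{j}=\frac{2j}{l}+\beta\xi\frac{d}{d\xi}$, equations \eqref{sys} become
\begin{equation}\label{red}
\begin{aligned}
F_{j}'&=-F_{j}E_{1}F_{1}-\tfrac12F_{1}E_{j}F_{j}-E_{j+1}F_{j+1},\qquad j<l,\\
F_{l}'&=-F_{l}E_{1}F_{1}-\tfrac12F_{1}E_{l}F_{l}+\tfrac14E_{1}(E_{1}+1)(E_{1}+2)F_{1}.
\end{aligned}
\end{equation}
\item Similarity solutions. For each $c=(c_{1},\dots,c_{l})\in\mathbb{C}^{l}$, system \eqref{red} has a unique formal solution
\begin{equation}\label{series}
F_{j}=\sum_{m\geq0}F_{j,m}\xi^{m},\qquad F_{j,0}=c_{j}.
\end{equation}
It gives the formal solution of \eqref{sys} with $q_{j}(x,0)=c_{j}x^{-2j/l}$. For $l=3$ it is \eqref{GSseries}.
\end{itemize}

The trace of this solution consists of $F_{1},\dots,F_{l}$, $-E_{1}F_{1}$ and $E_{1}(E_{1}+1)F_{1}$, taken at $\xi=t$. The series $\varphi$ with $\tau_{\sigma}(\varphi)\geq\tau$ form an algebra stable under $d/d\xi$, $E_{j}$ and $E_{j}^{-1}$. The first line of \eqref{red} therefore shows, by induction on $j$, that
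\begin{equation}\label{tauF}
\tau_{\sigma}=\tau_{\sigma}(F_{1}).
\end{equation}

\subsection{Construction of the exceptional parameters}
By homogeneity, $g|_{t=0}=\gamma(zx^{-2/l})$ for a series $\gamma(z)=\sum\gamma_{n}z^{n}$ with $\gamma_{0}=1$. Equation \eqref{g3} becomes the linear recurrence
\begin{equation}\label{rec}
2n\gamma_{n}=\sum_{j=1}^{l}(2n-j)\,c_{j}\gamma_{n-j}-\frac{n(n-l)(2n-l)}{l^{2}}\,\gamma_{n-l},
\end{equation}
where $\gamma_{n}=0$ for $n<0$. With $A_{c}=1-\sum c_{j}z^{j}$, equation \eqref{g2} becomes
\begin{equation}\label{quad}
l^{2}+z^{l+2}\gamma'^{\,2}=l^{2}A_{c}\gamma^{2}+2z^{l+1}\gamma\,(z\gamma''+\kappa\gamma').
\end{equation}

\begin{defi}
The point $c$ is \emph{exceptional of level} $N$ if $\gamma$ is a polynomial of degree $N$.
\end{defi}

At such a point, \eqref{quad} shows that the roots of $\gamma$ are simple, and \eqref{rec} with $n=N+l$ gives
\begin{equation}\label{cl}
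c_{l}=\frac{N(N+l)}{l^{2}}.
\end{equation}
The first of the next two lemmas is an estimate of Poincar\'e-Perron type. The second is a count in the spirit of the Heine-Stieltjes problem, and its main point is that no multiplicities occur.

\begin{lem}\label{lemgrowth}
If $c$ is not exceptional, then $\limsup_{n\to\infty}\big(|\gamma_{n}|/(n!)^{2/l}\big)^{1/n}=l^{-2/l}$.
\end{lem}
\begin{proof}
Put $\hat\gamma_{n}=l^{2n/l}\gamma_{n}/(n!)^{2/l}$ and $M_{n}=\max_{1\leq j\leq l}|\hat\gamma_{n-j}|$ for $n\geq l$. If some $M_{n}$ vanished, \eqref{rec} would make $\gamma$ a polynomial. So $M_{n}>0$. The recurrence reads
\[
\hat\gamma_{n}=-\big(1+O(n^{-1})\big)\hat\gamma_{n-l}+\sum_{j=1}^{l}O(n^{-2j/l})\,\hat\gamma_{n-j},
\]
hence $|\hat\gamma_{n}+\hat\gamma_{n-l}|=o(M_{n})$. The maximum $M_{n+1}$ arises from $M_{n}$ on replacing $|\hat\gamma_{n-l}|$ by $|\hat\gamma_{n}|$. Therefore $M_{n+1}/M_{n}\to1$, and $\limsup|\hat\gamma_{n}|^{1/n}=1$.
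\end{proof}

\begin{lem}\label{lemcount}
There are exactly $\binom{N+l-1}{l-1}$ exceptional points of level $N$.
\end{lem}
\begin{proof}
By \eqref{rec}, the exceptional points of level at most $N$ are the solutions of
\begin{equation}\label{ZN}
\gamma_{N+1}(c)=\dots=\gamma_{N+l}(c)=0.
\end{equation}
It suffices to show that there are $\binom{N+l}{l}$ of them.

Give $c_{j}$ the weight $j$. Then $\gamma_{n}$ is a polynomial of weighted degree at most $n$. Its part $\bar\gamma_{n}$ of weight $n$ satisfies \eqref{rec} without the last term, so $\sum\bar\gamma_{n}z^{n}=A_{c}^{-1/2}$. If $\bar\gamma_{N+1},\dots,\bar\gamma_{N+l}$ vanish at $c$, then $A_{c}^{-1/2}$ is a polynomial, which forces $c=0$. Thus \eqref{ZN} has no solutions at infinity. By the weighted B\'ezout theorem it has $(N+1)\cdots(N+l)/l!=\binom{N+l}{l}$ solutions, counted with multiplicity.

It remains to prove that each solution is simple. Let $c$ have level $n\leq N$, let $\dot c$ lie in the kernel of the Jacobian of \eqref{ZN}, and let a dot denote the derivative along $\dot c$. The linearization of \eqref{rec} shows that $\dot\gamma$ is a polynomial, and $\dot\gamma(0)=0$. If its degree were $k>n$, the linearized recurrence at index $k+l$ would give $c_{l}=k(k+l)/l^{2}$, whereas $c_l=n(n+l)/l^2$ by \eqref{cl}. So $\deg\dot\gamma\leq n$.

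Let $z_{1},\dots,z_{n}$ be the roots of $\gamma$. Linearizing \eqref{quad} and evaluating at these roots gives
\[
z(\dot\gamma'\gamma'-\dot\gamma\gamma'')=\kappa\,\dot\gamma\gamma'\qquad\text{at }z=z_{i}.
\]
The residue of $\varphi/\gamma^{2}$ at a simple root of $\gamma$ is $(\varphi'\gamma'-\varphi\gamma'')/\gamma'^{\,3}$. Hence
\[
\operatorname*{Res}_{z=z_{i}}\frac{z^{k-1}\dot\gamma}{\gamma^{2}}=\Big(k+\frac l2\Big)\frac{z_{i}^{k-2}\,\dot\gamma(z_{i})}{\gamma'(z_{i})^{2}}.
\]
For $0\leq k\leq n-1$ the function $z^{k-1}\dot\gamma/\gamma^{2}$ is regular at $0$ and is $O(z^{-2})$ at infinity, so these residues add up to zero. This is a Vandermonde system, and it gives $\dot\gamma(z_{i})=0$ for all $i$. Now $\dot\gamma$ has $n+1$ distinct roots, so $\dot\gamma=0$. Since $A_{c}\equiv\gamma^{-2}\pmod{z^{l+1}}$, we get $\dot c=0$.
\end{proof}

\subsection{Classification for arbitrary multiplicity}
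The closed form below comes from the Dubrovin equations for the zeros of $g$, a standard tool of finite-gap theory (see \cite{MS,MP,BKM} for the system \eqref{sys}). In the present case the Abelian integrals are powers of $z$.

\begin{thm}\label{thmB}
Let $l\geq2$. The series \eqref{series} converge if and only if $c$ is exceptional. There are exactly $\binom{N+l-1}{l-1}$ such points of each level $N\geq0$. Moreover:
\begin{enumerate}
\item[(a)] If $c$ is not exceptional, then
\begin{equation}\label{rate}
\limsup_{m\to\infty}\left(\frac{|F_{1,m}|}{(m!)^{2/l}}\right)^{1/m}=\left(\frac14\Big(\frac{l+2}{l}\Big)^{l+2}\right)^{1/l}.
\end{equation}
\item[(b)] If $c$ is exceptional of level $N$, the $q_{j}$ are algebraic functions of $x,t$. They are given by
\begin{equation}\label{closedform}
1-\sum_{j=1}^{l}q_{j}z^{j}\equiv\prod_{i=1}^{N}\Big(1-\frac{z}{z_{i}}\Big)^{-2}\pmod{z^{l+1}},
\end{equation}
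where $(z_{i},\mu_{i})_{i=1}^N$ is a branch, with distinct nonzero $z_{i}$, of the solution of
\begin{equation}\label{abel}
\mu_{i}^{2}=-z_{i}^{l},\qquad\sum_{i=1}^{N}\mu_{i}z_{i}^{k}=l\,x\,\delta_{k0}+(l+2)\,t\,\delta_{k1},\qquad k=0,\dots,N-1.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
The count is Lemma \ref{lemcount}. At $(x,t)=(1,0)$ we have $g=\gamma$ and $g_{x}=-\frac2lz\gamma'$. By Remark \ref{rempower} we may use this pair in Theorem \ref{thmA}.

\begin{Case}
Suppose that $c$ is not exceptional, and take $\sigma=2/l$. Then $(1+\sigma)/\kappa=2/l$, and Stirling's formula gives
\[
\left(\frac{\Gamma(1+n/\kappa)^{1+\sigma}}{(n!)^{2/l}}\right)^{1/n}\longrightarrow\kappa^{-2/l}.
\]
By Lemma \ref{lemgrowth}, $\rho_{\sigma}=(l/\kappa)^{2/l}=(2/\beta)^{2/l}$. Theorem \ref{thmA}(b) and \eqref{tauF} yield $\tau_{\sigma}(F_{1})=\frac12(2/\beta)^{\beta}$. This is \eqref{rate}. In particular $F_{1}$ diverges for every $\xi\neq0$.
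\end{Case}

\begin{Case}
Suppose that $c$ is exceptional of level $N$. Then $\rho_{0}>0$, so the series converge by Theorem \ref{thmA}(a). From \eqref{rt},
\[
g_{n,t}=g_{n+1,x}+g_{1}g_{n,x}-g_{1,x}g_{n}.
\]
All $g_{n}$ with $n>N$ vanish at $t=0$. By induction on the order in $t$, they vanish identically. Thus near $(1,0)$ we have $g=\prod_{i=1}^N(1-z/z_{i})$ with distinct nonzero holomorphic roots $z_{i}(x,t)$, and \eqref{rm4} gives \eqref{closedform}.

Put $\mu_{i}=2/g_{x}|_{z=z_{i}}$. Equations \eqref{g2} and \eqref{rt} at $z=z_{i}$ give
\[
\mu_{i}^{2}=-z_{i}^{l},\qquad dz_{i}=-\frac{2}{\mu_{i}\,g_{z}(z_{i})}\Big(dx+\frac{b(z_{i})}{z_{i}}\,dt\Big).
\]
For an integer $k\leq N-1$ let $S_{k}=\sum_{i}\mu_{i}z_{i}^{k}$. Then
\[
dS_{k}=\Big(k+\frac l2\Big)\sum_{i}\mu_{i}z_{i}^{k-1}dz_{i}
=-(2k+l)\sum_{i}\operatorname*{Res}_{z=z_{i}}\frac{z^{k-1}}{g}\Big(dx+\frac bz\,dt\Big).
\]
The last expression under the residue sign is $O(z^{-2})$ at infinity, and its only other possible pole is $z=0$. Hence
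\begin{equation}\label{dS}
dS_{k}=(2k+l)\Big([z^{-k}]\frac1g\;dx+[z^{1-k}]\frac bg\;dt\Big).
\end{equation}
By dilation invariance, $x^{-2/l}z_{i}$ and $\mu_{i}/x$ depend only on $\xi$. So $(x\partial_{x}+\beta t\partial_{t})S_{k}=(1+2k/l)S_{k}$, and for $2k+l\neq0$ we obtain
\begin{equation}\label{S}
S_{k}=l\,x\,[z^{-k}]\frac1g+(l+2)\,t\,[z^{1-k}]\frac bg.
\end{equation}
Since $1/g=1+O(z)$ and $b/g=1+O(z^{2})$, this gives \eqref{abel}. Finally, the $\mu_i$ are nonzero, and the matrix $\partial S_{k}/\partial z_{i}=(k+\frac l2)\mu_{i}z_{i}^{k-1}$, $0\leq k\leq N-1$, is invertible. So our solution of the polynomial system \eqref{abel} is nondegenerate, and the $z_{i}$ are algebraic functions of $x,t$.
\end{Case}
The two cases together prove the theorem.
\end{proof}

\subsection{Invariant solutions for multiplicity $l=3$}
Let $s_{n}$ be the Schur function of the partition $(n,n-1,\dots,1)$, and let $\pi_{m}$ denote the power sums. We use two standard facts \cite{Mac}. First, $s_{n}$ is a polynomial in $\pi_{1},\pi_{3},\dots,\pi_{2n-1}$, of degree $n(n+1)/2$ in $\pi_{1}$. Second, in $n$ variables,
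\begin{equation}\label{stair}
s_{n}(a_{1},\dots,a_{n})=\prod_{i}a_{i}\prod_{i<j}(a_{i}+a_{j}).
\end{equation}
Let $\Theta_{n}(y,x,t)$ be the value of $s_{n}$ at $\pi_{1}=y$, $\pi_{3}=3x$, $\pi_{5}=-5t$, with all other $\pi_{m}$ zero. Explicitly,
\[
\Theta_{n}=\det\,(h_{n+1-2i+j})_{i,j=1}^{n},\qquad\sum_{m}h_{m}\lambda^{m}=\exp(y\lambda+x\lambda^{3}-t\lambda^{5}).
\]
By the formula of Kajiwara and Ohta \cite{KO}, the monic multiple of $\Theta_{n}(\zeta,-\frac43,0)$ is the Yablonskii-Vorob'ev polynomial $Y_{n}(\zeta)$. The first three are
\[
Y_{1}=\zeta,\qquad Y_{2}=\zeta^{3}+4,\qquad Y_{3}=\zeta^{6}+20\zeta^{3}-80.
\]

The $s_{n}$ are tau functions of the KdV hierarchy. Ma\~nas, Mart\'{\i}nez Alonso and Medina \cite{MMM} showed that zero sets of KdV tau functions give solutions of the energy dependent hierarchies, so the construction in \eqref{uvw} below goes back to them. The new point is that these solutions exhaust the convergent series \eqref{GSseries}.

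\begin{thm}\label{thmC}
Let $\nu=(2/9)^{1/3}$. The series \eqref{GSseries} converge if and only if
\begin{equation}\label{PQR}
P_{0}=-\nu\zeta,\qquad Q_{0}=\nu^{2}\left(\frac{Y_{n}''(\zeta)}{Y_{n}'(\zeta)}-\frac{\zeta^{2}}{4}\right),\qquad R_{0}=\frac{(n-1)(n+2)}{9}
\end{equation}
for some $n\geq1$ and some root $\zeta$ of $Y_{n}$. In that case let $y(x,t)$ be the branch of $\Theta_{n}(y,x,t)=0$ with $y(1,0)=\frac32P_{0}$, and let $\Phi(x,t)$ be the value of $\partial_y^2\Theta_{n}/\partial_y\Theta_{n}$ on this branch. The sums of the series are
\begin{equation}\label{uvw}
u=2y_{x},\qquad v=2y_{t}-3y_{x}^{2},\qquad w=\Phi_{t}-uv-\frac14u^{3}.
\end{equation}
For every other triple $(P_0,Q_0,R_0)$,
\[
\limsup_{m\to\infty}\left(\frac{|P_{m}|}{(m!)^{2/3}}\right)^{1/m}=\Big(\frac{3125}{972}\Big)^{1/3}.
\]
\end{thm}
\begin{proof}
By Theorem \ref{thmB} we only have to identify the exceptional points and the sums. Let $c=(P_{0},Q_{0},R_{0})$ be exceptional of level $N=n-1$. The value of $R_{0}$ is given by \eqref{cl}. Put $a_{i}=-\mu_{i}/z_{i}$. Then
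\[
z_{i}=-a_{i}^{2},\qquad \mu_{i}=a_{i}^{3},\qquad S_{k}=(-1)^{k}\sum_i a_{i}^{2k+3}.
\]
Let $y=\sum a_{i}=-S_{-1}$. By \eqref{abel}, the odd power sums of $a_{1},\dots,a_{N}$ up to order $2n-1$ have the values used in the definition of $\Theta_{n}$.

Adding a variable $\varepsilon$ replaces $\pi_{m}$ by $\pi_{m}+\varepsilon^{m}$. So $s_{n}(a_{1},\dots,a_{N},\varepsilon)$ is a polynomial in $\varepsilon$ whose coefficients depend only on $y,x,t$, and it equals $\Theta_{n}(y+\varepsilon,x,t)+O(\varepsilon^{3})$. On the other hand, \eqref{stair} gives
\begin{equation}\label{eps}
s_{n}(a_{1},\dots,a_{N},\varepsilon)=\Big(\prod_{i}a_{i}\prod_{i<j}(a_{i}+a_{j})\Big)\;\varepsilon\prod_{i}(\varepsilon+a_{i}).
\end{equation}
The first factor is nonzero, because the $a_{i}^{2}$ are distinct and nonzero. Comparing the coefficients of $1,\varepsilon,\varepsilon^{2}$, we find
\[
\Theta_{n}=0,\qquad\partial_{y}\Theta_{n}\neq0,\qquad\Phi=2\sum_{i}a_{i}^{-1}=2S_{-2}.
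\]

By \eqref{eps}, the number $y(1,0)$ determines the $a_{i}(1,0)$ up to order, hence $\gamma$, hence $c$. So $c\mapsto y(1,0)$ maps the exceptional points of level $N$ injectively to the roots of $\Theta_{n}(y,1,0)$. By Lemma \ref{lemcount} there are $n(n+1)/2$ such points, and this is the degree of the polynomial. The map is therefore a bijection.

Since $1/g\equiv A^{1/2}\pmod{z^{4}}$, we have
\[
\frac1g=1-\frac u2z-\Big(\frac v2+\frac{u^{2}}8\Big)z^{2}+\dots,\qquad
\frac bg=1-\Big(\frac v2+\frac{3u^{2}}{8}\Big)z^{2}-\Big(\frac w2+\frac{uv}2+\frac{u^{3}}8\Big)z^{3}+\dots
\]
Now \eqref{dS} with $k=-1,-2$ gives \eqref{uvw}. Formula \eqref{S} with the same $k$ gives
\[
y(1,0)=\frac32P_{0},\qquad\Phi(1,0)=-3Q_{0}-\frac34P_{0}^{2}.
\]
By homogeneity of $\Theta_{n}$, the substitution $\zeta=-(4/3)^{1/3}y$ turns $\Theta_{n}(y,1,0)$ into a constant multiple of $Y_{n}(\zeta)$. It turns the last two equalities into the first two formulas of \eqref{PQR}.
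\end{proof}

\begin{rem}
The case $n=1$ is the zero solution. For $n=2$ we have $y^{3}=3x$, which gives the stationary solution $u=2(3x)^{-2/3}$, $v=-\frac34u^{2}$, $w=\frac12u^{3}$. The first time dependent solutions occur for $n=3$, where $R_{0}=\frac{10}{9}$. They come from the six branches of
\[
y^{6}-15xy^{3}-45ty-45x^{2}=0.
\]
\end{rem}

\begin{rem}
For non-exceptional $c$, the system \eqref{sys} has no holomorphic solution near $(1,0)$ with the analytic initial data $q_{j}=c_{j}x^{-2j/l}$. This does not exclude solutions on sectors in $\xi$ that have \eqref{series} as an asymptotic expansion. Such solutions are not studied here.
\end{rem}

\section{Conclusion}\label{sec4}
For the degenerate coupled multi-KdV equations of any multiplicity, the conserved densities \eqref{dens} and their $x$-derivatives at one point decide whether a power series solution converges. They also parametrize all local holomorphic solutions and fix the rate of divergence (Theorem \ref{thmA}). For dilation invariant solutions the question reduces to the termination of the linear recurrence \eqref{rec}. The convergent series are algebraic and are counted by binomial coefficients, while all others diverge at the rate \eqref{rate} (Theorem \ref{thmB}). For the three-field system, Theorem \ref{thmC} lists the convergent members of the family \eqref{GSseries} and sums them in closed form.

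\end{document}
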